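\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title[The $V$-monoid over a principal ideal domain]{The $V$-monoid of a weighted Leavitt path algebra over a principal ideal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
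\subjclass[2020]{16S88, 16D40, 16S10, 19A13}
\keywords{Weighted Leavitt path algebra, projective modules, Euclidean domain, $SK_1$}

\begin{document}

\begin{abstract}
We show that Preusser's presentation of the $V$-monoid of a weighted Leavitt path algebra, known for coefficients in a field, holds over every Euclidean domain, and in particular over $\Z$. For unweighted graphs it holds over every principal ideal domain. For weighted graphs it does not: one graph with five vertices is a counterexample over every principal ideal domain with nontrivial $SK_1$.
\end{abstract}

\maketitle

\section{Introduction}

Hazrat \cite{hazrat13} attached to a weighted graph $(E,w)$ and a field $K$ the weighted Leavitt path algebra (wLpa) $L_K(E,w)$. This construction produces the ordinary Leavitt path algebras (Lpas) $L_K(E)$ as well as all Leavitt algebras $L_K(n,n+k)$. The defining relations have integer coefficients, so the field can be replaced by any commutative ring.

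The monoid $V(A)$ records the finitely generated projective modules over a ring $A$ up to isomorphism. Ara, Moreno and Pardo \cite{amp} identified $V(L_K(E))$ with the graph monoid of $E$, and Preusser \cite{preusser} proved that $V(L_K(E,w))$ is an explicitly presented monoid $M(E,w)$. There are similar presentations for separated graphs \cite{ara-goodearl}, for hypergraphs \cite{hyper} and for graded modules \cite{overview,hlp}. They are the starting point of recent work such as \cite{goswami,hazrat-ranga,ranga}.

All these computations take place over a field. They rest on Bergman's theory of coproducts \cite{bergman1,bergman2}, which needs a semisimple base ring and produces hereditary algebras. Over $\Z$ this theory does not apply; already the Lpa $\Z[t,t^{-1}]$ of a single loop is not hereditary. The $K$-groups of Lpas over more general rings were computed in \cite{abc}, but $K_0$ sees projective modules only up to stable isomorphism. We know of no earlier computation of $V$ over $\Z$ for general Lpas or wLpas.

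Let $R$ be a principal ideal domain and $(E,w)$ a row-finite weighted graph. Our main result, Theorem \ref{thmmain}, says that
\[V(L_R(E,w))\cong M(E,w)\]
if $R$ is Euclidean, and also if $R$ is arbitrary and all weights are $1$. The corresponding formula for $K_0$ holds with no restriction. In particular, every finitely generated projective module over an integral Leavitt algebra $L_\Z(n,n+k)$ is free. The results on graded modules and on hypergraphs extend to Euclidean domains too. Some hypothesis on $R$ is necessary in the weighted case: Theorem \ref{thmsk} embeds the set $SK_1(R)$ into a single stable isomorphism class of projective modules over a wLpa.

The proof borrows from several sources. Comparing two lattices one prime at a time is the method of Seshadri \cite{seshadri}, which Bass \cite{bass64} applied to group rings of free groups. It requires lifting a direct summand from the reduction modulo a prime $\pi$. We use Bergman's description of isomorphisms over a coproduct to show that the only obstacles to lifting are scalars from $R/\pi R$. For unweighted graphs these scalars can be collected in one place, where they do no harm. In general we trade them for smaller primes, by a descent modelled on Tate's computation of $K_2(\mathbb{Q})$ \cite[\S 11]{milnor}. The passage from weighted to separated graphs is close in spirit to Ara's paper \cite{ara}.

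Sections 2 and 3 contain notation and definitions. Section 4 treats separated graphs. In Section 5 we deduce the main result and construct the counterexample. Section 6 gives examples and names a case that remains open.

\section{Notation}

Throughout, $R$ is a principal ideal domain (possibly a field), $K$ is its field of fractions and $\kk$ is a field. Modules are right modules unless we say otherwise, and matrices act on them from the left. For a ring $A$ with local units, $V(A)$ is the abelian monoid of isomorphism classes of finitely generated projective unital $A$-modules. Its group completion $V(A)^+$ is $K_0(A)$. The functor $V$ commutes with direct limits. We identify $SK_1(R)$ with $K_1(R)/R^\times$ and write it multiplicatively.

\section{Weighted Leavitt path algebras}

\begin{definition}
A \emph{weighted graph} $(E,w)$ consists of a directed graph $E=(E^0,E^1,s,r)$ and a map $w:E^1\to\N=\{1,2,\dots\}$. We always assume that $E$ is row-finite, that is, all sets $s^{-1}(v)$ are finite. The distinct weights of the edges in $s^{-1}(v)$ are denoted by $w_1(v)<\dots<w_{k_v}(v)$. We put $w_0(v):=0$ and $w(v):=w_{k_v}(v)$.
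\end{definition}

\begin{definition}\label{defL}
The \emph{weighted Leavitt path algebra} $L_R(E,w)$ is the $R$-algebra with generators $v$ $(v\in E^0)$ and $e_i,e_i^*$ $(e\in E^1$, $1\le i\le w(e))$, subject to the following relations, in which $e_i=e_i^*=0$ for $i>w(e)$:
\begin{enumerate}[(i)]
\item the vertices are pairwise orthogonal idempotents;
\item $e_i=s(e)e_ir(e)$ and $e_i^*=r(e)e_i^*s(e)$;
\item $\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v$ for $v\in E^0$ and $1\le i,j\le w(v)$;
\item $\sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}r(e)$ for $v\in E^0$ and $e,f\in s^{-1}(v)$.
\end{enumerate}
If all weights are $1$, this is the Lpa $L_R(E)$.
\end{definition}

\begin{definition}[{\cite[Definition 11]{preusser}}]
The abelian monoid $M(E,w)$ has generators $v$ and $q_l^v$ $(v\in E^0$, $1\le l\le k_v-1)$ and relations
\begin{equation}\label{eqM}
q^v_{l-1}+(w_l(v)-w_{l-1}(v))v=q^v_l+\sum_{e\in s^{-1}(v),\ w(e)=w_l(v)}r(e)\qquad(1\le l\le k_v),
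\end{equation}
where $q_0^v=q^v_{k_v}=0$.
\end{definition}

For $1\le l\le k_v-1$ let $\epsilon_l(v)$ be the square matrix of size $w_l(v)$ whose $(i,j)$-entry is the sum of the $e_ie_j^*$ over all $e\in s^{-1}(v)$ with $w(e)>w_l(v)$. It is idempotent, and we write $[\epsilon_l(v)]$ for the class of its image.

\begin{theorem}[{\cite[Theorem 14]{preusser}}]\label{thmfield}
The assignments $v\mapsto[vL_K(E,w)]$ and $q_l^v\mapsto[\epsilon_l(v)]$ define an isomorphism $\theta_K:M(E,w)\to V(L_K(E,w))$.
\end{theorem}

\section{The $V$-monoid of a separated graph algebra}

\begin{definition}
A \emph{system} $(X,\Lambda)$ consists of a set $X$ and a family $\Lambda$ of \emph{rules}. A rule $\lambda=(s;r_1,\dots,r_n)$ has a \emph{source} $s\in X$ and a sequence $r_1,\dots,r_n\in X\setminus\{s\}$, where $n\ge1$. The $R$-algebra $C_R=C_R(X,\Lambda)$ is generated by pairwise orthogonal idempotents $x\in X$ and, for each rule $\lambda$, by elements $\lambda_i=s\lambda_ir_i$ and $\lambda_i^*=r_i\lambda_i^*s$, subject to
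\[\lambda_i^*\lambda_j=\delta_{ij}r_i\quad(1\le i,j\le n),\qquad\sum_{i=1}^n\lambda_i\lambda_i^*=s.\]
\end{definition}

In the language of \cite{ara-goodearl}, $C_R$ is the Leavitt path algebra of a finitely separated graph without loops. It is a free $R$-module. Indeed, consider the reductions $\lambda_i^*\lambda_j\to\delta_{ij}r_i$ and $\lambda_1\lambda_1^*\to s-\sum_{i>1}\lambda_i\lambda_i^*$ on paths in the letters $\lambda_i,\lambda_i^*$. They lower either the length or the number of letters with index $1$, and the ambiguities $\lambda_i^*\lambda_1\lambda_1^*$ and $\lambda_1\lambda_1^*\lambda_j$ are resolvable. By the Diamond Lemma \cite{bergman78} the irreducible paths, including the elements of $X$, form a basis. In particular, projective $C_R$-modules are torsion-free over $R$. Also $K\otimes_RC_R=C_K$, and $C_R/\pi C_R=C_{R/\pi R}$ for a prime $\pi$.

Until Theorem \ref{thmsep} we assume that $X$ and $\Lambda$ are finite. For a finite sequence $\ba=(x_1,\dots,x_m)$ in $X$ we put
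\[P_R(\ba):=x_1C_R\oplus\dots\oplus x_mC_R.\]
A module isomorphic to some $P_R(\ba)$ is called a \emph{vertex module}. The concatenation of $\ba$ and $\bb$ is written $\ba\bb$.

\begin{definition}
The following isomorphisms between the modules $P_R(\ba)$ are called \emph{moves}:
\begin{enumerate}[(i)]
\item \emph{permutations} of the summands;
\item \emph{elementary automorphisms} $1+cE_{ij}$, where $i\ne j$ and $c\in x_iC_Rx_j$;
\item \emph{dilations}, which multiply one summand by a unit of $R$;
\item \emph{expansions}, which use a rule $\lambda=(s;r_1,\dots,r_n)$ to replace a summand $sC_R$ by $\bigoplus_i r_iC_R$ via $y\mapsto(\lambda_i^*y)_i$, and the inverses of expansions.
\end{enumerate}
\end{definition}

We first work over a field $\kk$ and write $C:=C_\kk$. Let $C_0:=\kk^X$, and for $\lambda\in\Lambda$ let $C_\lambda:=C_\kk(X,\{\lambda\})$. Then $C$ is the coproduct of the $C_\lambda$ over their common subring $C_0$. The algebra $C_\lambda$ is the Lpa of a finite acyclic graph whose sinks are the elements of $X$ other than the source of $\lambda$. Hence it is semisimple, and the modules $xC_\lambda$, with $x$ a sink, are its simple modules. They are pairwise nonisomorphic and have endomorphism ring $\kk$. The same holds for the $C_0$-modules $xC_0$ with $x\in X$.

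We recall Bergman's terminology. A \emph{standard module} is a module
\[Y=\bigoplus_{\mu\in\Lambda\cup\{0\}}Y_\mu\otimes_{C_\mu}C\]
with given $C_\mu$-modules $Y_\mu$. A homomorphism of standard modules is \emph{standard} if it is induced by $C_\mu$-linear maps between the components. A \emph{transfer} removes a direct summand $xC_\mu$ from $Y_\mu$ and adds a summand $xC_{\mu'}$ to $Y_{\mu'}$, identifying the two resulting copies of $xC$. A \emph{transvection} is an automorphism $y\mapsto y+y_0\varphi(y)$. Here $\varphi:Y\to C$ is induced by a $C_\mu$-linear map $\varphi_\mu:Y_\mu\to C_\mu$ for one index $\mu$ and vanishes on the other components, and $y_0\in\ker\varphi$.

\begin{theorem}[{\cite[Theorems 2.2, 2.3]{bergman1}}]\label{thmberg}
Every submodule of a standard module is isomorphic to a standard module. If $f:Y\to Y'$ is a surjective homomorphism of finitely generated standard modules, then there is a finite composite $g:Y''\to Y$ of transfers and transvections such that $fg$ is standard.
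\end{theorem}

\begin{lemma}\label{lemfield}
The algebra $C_\kk$ is right hereditary, and its finitely generated projective modules are vertex modules. Every isomorphism $P_\kk(\ba)\to P_\kk(\bb)$ is a composite of moves.
\end{lemma}

\begin{proof}
Since the $C_\mu$ are semisimple, a standard module is a direct sum of modules $xC$ with $x\in X$, and these are nonzero and projective. Free modules are standard, so the first sentence follows from Theorem \ref{thmberg}.

Let $Y$ be a finitely generated standard module. Choose for each $\mu$ an isomorphism of $Y_\mu$ with a finite direct sum of modules $xC_\mu$. We call the resulting isomorphism $P_\kk(\bc)\to Y$ a \emph{frame}. Two frames differ by a composite of moves. To see this we may treat one $\mu$ at a time. If $\mu\ne0$, expand by $\mu$, in both frames, all summands that belong to the source of $\mu$. Both frames now decompose $Y_\mu$ into simple modules. After a permutation they differ by invertible matrices over $\kk$, and these are products of elementary automorphisms and dilations.

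Call an isomorphism of finitely generated standard modules \emph{good} if it is a composite of moves with respect to some frames, hence with respect to all frames. A transfer is good, as it is a permutation in suitable frames. The components of a standard isomorphism are isomorphisms, because $Q\otimes_{C_\mu}C\ne0$ for every $C_\mu$-module $Q\neq0$. So a standard isomorphism carries frames to frames and is good. Finally, consider a transvection and write $Y_\mu=\ker\varphi_\mu\oplus Q$. The restriction of $\varphi_\mu$ to $Q$ is split injective. Therefore $\ker\varphi$ is the sum of $\ker\varphi_\mu\otimes C$ and the components with index other than $\mu$, and $Y=\ker\varphi\oplus(Q\otimes C)$. In a frame adapted to this decomposition the transvection is block unitriangular, so it is a product of elementary automorphisms.

By Theorem \ref{thmberg} all isomorphisms of finitely generated standard modules are good. It remains to view $P_\kk(\ba)$ and $P_\kk(\bb)$ as standard modules concentrated in the component $\mu=0$.
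\end{proof}

We return to the ring $R$.

\begin{definition}
Let $\pi\in R$ be a prime and $F$ a finitely generated projective $C_R$-module. For a direct summand $Y$ of $F/\pi F$, the preimage $\widetilde Y\subseteq F$ of $Y$ is called a \emph{$\pi$-modification} of $F$. We call $\pi$ \emph{harmless} if every $\pi$-modification of a vertex module is a vertex module.
\end{definition}

The next lemma is Seshadri's argument \cite{seshadri} in our setting.

\begin{lemma}\label{lemsesh}
Let $F$ be a finitely generated projective $C_R$-module.
\begin{enumerate}[(i)]
\item If $F'$ is a $\pi$-modification of $F$, then $F'\oplus P_R(\bc)\cong F\oplus P_R(\bc)$ for some $\bc$. In particular $F'$ is finitely generated and projective.
\item Let $P\supseteq F$ be finitely generated and projective, and suppose that $\pi_1\cdots\pi_nP\subseteq F$ for primes $\pi_1,\dots,\pi_n$. Then there are modules $F=F_0,F_1,\dots,F_n=P$ such that $F_i$ is isomorphic to a $\pi_i$-modification of $F_{i-1}$.
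\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $F/F'$ is finitely generated and projective over $C_{R/\pi R}$. By Lemma \ref{lemfield} it is isomorphic to some $P_R(\bc)/\pi P_R(\bc)$. Since $\pi P_R(\bc)\cong P_R(\bc)$, the claim follows from Schanuel's lemma.

(ii) Put $\pi:=\pi_1$ and $F_1:=\{y\in P\mid\pi y\in F\}$. Then $F_1\cong\pi F_1=F\cap\pi P$. The image of the map $F/\pi F\to P/\pi P$ is projective over $C_{R/\pi R}$, because this ring is right hereditary. Hence the kernel $(F\cap\pi P)/\pi F$ is a direct summand of $F/\pi F$, and $\pi F_1$ is a $\pi$-modification of $F$. By (i), $F_1$ is finitely generated and projective. As $\pi_2\cdots\pi_nP\subseteq F_1\subseteq P$, we can conclude by induction on $n$.
\end{proof}

The following remark will be used in the next two proofs. Let $\kk=R/\pi R$. Every move over $\kk$ other than a dilation is the reduction of a move over $R$. If an isomorphism $g:P_\kk(\ba)\to P_\kk(\ba')$ is the reduction of an isomorphism over $R$, then $\widetilde{g(Y)}\cong\widetilde Y$ for every direct summand $Y$ of $P_\kk(\ba)$. Moreover, by Lemma \ref{lemfield} each such $Y$ has the form
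\begin{equation}\label{eqY}
Y=g(P_\kk(\bb)),\qquad g:P_\kk(\bb\bc)\to P_\kk(\ba)\text{ a composite of moves}.
\end{equation}
The preimage of the summand $P_\kk(\bb)$ of $P_\kk(\bb\bc)$ is $P_R(\bb)\oplus\pi P_R(\bc)$, which is a vertex module.

\begin{proposition}\label{propone}
If each element of $X$ is the source of at most one rule, then every prime of $R$ is harmless.
\end{proposition}

\begin{proof}
Let $\kk=R/\pi R$. Let $\mathcal E$ be the class of composites of expansions and permutations over $\kk$; inverses of expansions are not allowed here. Let $G(\ba)$ be the group generated by the elementary automorphisms and the dilations of $P_\kk(\ba)$. We need two facts.
\begin{enumerate}[(a)]
\item If $\eta:P_\kk(\ba)\to P_\kk(\ba')$ lies in $\mathcal E$, then $\eta G(\ba)\eta^{-1}\subseteq G(\ba')$. Indeed, an expansion turns a dilation into a product of dilations, and an elementary automorphism into a product of elementary automorphisms.
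\item If $\eta_1,\eta_2\in\mathcal E$ have the same domain, then $\eta_3\eta_1=\eta_4\eta_2$ for some $\eta_3,\eta_4\in\mathcal E$. Indeed, a summand can be expanded in at most one way. So an element of $\mathcal E$ is determined, up to a permutation of its target, by the finite forest that records which summands have been expanded. Now take the union of the two forests.
\end{enumerate}
We claim that every composite of moves has the form $g=\eta'^{-1}h\eta$ with $\eta,\eta'\in\mathcal E$ and $h$ in one of the groups $G(\cdot)$. Suppose that $g$ has this form, and let $m$ be a move that can be applied after $g$. If $m$ is elementary or a dilation, then $mg=\eta'^{-1}(\eta'm\eta'^{-1})h\eta$. If $m^{-1}\in\mathcal E$, then $mg=(\eta'm^{-1})^{-1}h\eta$. If $m\in\mathcal E$, use (b) to write $\eta_3m=\eta_4\eta'$; then $mg=\eta_3^{-1}(\eta_4h\eta_4^{-1})\eta_4\eta$. In view of (a), the claim follows by induction.

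Now let $Y$ and $g=\eta'^{-1}h\eta$ be as in \eqref{eqY}. The module $Y_0:=\eta(P_\kk(\bb))$ is the sum of some of the given summands $xC_\kk$ of the target of $\eta$, so $\widetilde{Y_0}$ is a vertex module. Dilations normalise the set of elementary automorphisms. Hence $h=h_1\delta$, where $h_1$ is a product of elementary automorphisms and $\delta$ is a product of dilations. Since $\delta(Y_0)=Y_0$, we have $Y=\eta'^{-1}h_1(Y_0)$. The isomorphism $\eta'^{-1}h_1$ lifts to $R$, and therefore $\widetilde Y\cong\widetilde{Y_0}$.
\end{proof}

When several rules have the same source, (b) fails and the dilations cannot be collected in this way. We then need a hypothesis on $R$.

\begin{definition}
The ring $R$ satisfies \emph{Condition (D)} if there is a map $\nu$ from the set of primes of $R$ to a well-ordered set with the following property. For each prime $\pi$, the group $(R/\pi R)^\times$ is generated by the classes of the units of $R$ and of the primes $\pi'\notin\pi R$ with $\nu(\pi')<\nu(\pi)$.
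\end{definition}

\begin{lemma}\label{lemeuclid}
Every Euclidean domain satisfies Condition (D), even if the Euclidean function is allowed to take ordinal values.
\end{lemma}

\begin{proof}
Let $\phi$ be a Euclidean function and put $\nu(\pi):=\min\{\phi(z)\mid0\ne z\in\pi R\}$. Divide an element $y\notin\pi R$ by a $z$ that attains this minimum. The remainder $y'$ is congruent to $y$ modulo $\pi$, so $y'\neq 0$ and $\phi(y')<\nu(\pi)$. Each prime factor $\pi'$ of $y'$ satisfies $\pi'\notin\pi R$ and $\nu(\pi')\le\phi(y')<\nu(\pi)$.
\end{proof}

\begin{proposition}\label{propdesc}
If $R$ satisfies Condition (D), then every prime of $R$ is harmless.
\end{proposition}

\begin{proof}
By induction we may assume that all primes $\pi'$ with $\nu(\pi')<\nu(\pi)$ are harmless. Let $\kk=R/\pi R$. Fix $\ba$ and one of the summands of $P_\kk(\ba)$. For $t\in\kk^\times$ let $\delta_t$ be the dilation of this summand by $t$. Let $H$ be the set of those $t$ such that, for every direct summand $Y$ of $P_\kk(\ba)$,
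\[\widetilde Y\text{ is a vertex module}\iff\widetilde{\delta_t(Y)}\text{ is a vertex module}.\]
Then $H$ is a subgroup of $\kk^\times$, and it contains the classes of the units of $R$. By \eqref{eqY} and the remark around it, it suffices to prove that $H=\kk^\times$.

Let $t$ be the class of a prime $\pi'\notin\pi R$ with $\nu(\pi')<\nu(\pi)$. Consider the endomorphisms
\[\Delta=\diag(1,\dots,1,\pi',1,\dots,1),\qquad\Delta'=\diag(\pi',\dots,\pi',1,\pi',\dots,\pi')\]
of $P_R(\ba)$, where the exceptional entry is at the chosen summand. They are injective, $\Delta\Delta'=\Delta'\Delta=\pi'$, and they reduce to $\delta_t$ and $t\delta_t^{-1}$, respectively. Put $P:=\widetilde Y$ and $P':=\widetilde{\delta_t(Y)}$. These modules are finitely generated and projective by Lemma \ref{lemsesh}(i). We have $\Delta P\subseteq P'$, and also $\Delta'P'\subseteq P$ because $tY=Y$. Consequently
\[\pi'P'\subseteq\Delta P\subseteq P'\qquad\text{and}\qquad\pi'P\subseteq\Delta'P'\subseteq P.\]
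Since $\Delta P\cong P$ and $\Delta'P'\cong P'$, Lemma \ref{lemsesh}(ii) shows that each of $P,P'$ is isomorphic to a $\pi'$-modification of the other. As $\pi'$ is harmless, $t\in H$. Condition (D) now gives $H=\kk^\times$.
\end{proof}

\begin{theorem}\label{thmsep}
Let $(X,\Lambda)$ be any system. The map $j:V(C_R)\to V(C_K)$ given by extension of scalars induces an isomorphism of group completions. It is itself an isomorphism if $R$ satisfies Condition (D), or if each element of $X$ is the source of at most one rule.
\end{theorem}

\begin{proof}
The algebras $C_R$ and $C_K$ are the direct limits of the algebras of the finite subsystems, so we may assume that $(X,\Lambda)$ is finite. By Lemma \ref{lemfield}, $j$ maps the submonoid $V_0\subseteq V(C_R)$ of classes of vertex modules onto $V(C_K)$. If $P_K(\ba)\cong P_K(\bb)$, then by the same lemma $\bb$ arises from $\ba$ by permutations, expansions and inverses of expansions. These are defined over $R$, so $P_R(\ba)\cong P_R(\bb)$. Hence $j$ restricts to an isomorphism $V_0\to V(C_K)$.

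Let $P$ be a finitely generated projective $C_R$-module, and choose an isomorphism $K\otimes_RP\cong P_K(\ba)$. Then $P$ and $P_R(\ba)$ are finitely generated $C_R$-submodules of $P_K(\ba)$, and both span it over $K$. So there are nonzero $d,d'\in R$ such that $F:=d'P_R(\ba)$ satisfies $dP\subseteq F\subseteq P$. By Lemma \ref{lemsesh}(ii), $P$ is obtained from the vertex module $F$ by finitely many modifications.

Lemma \ref{lemsesh}(i) now shows that $[P]=[F]$ in $K_0(C_R)$. Thus $V_0^+\to K_0(C_R)$ is surjective. Its composite with $j^+$ is bijective, so $j^+$ is bijective. Under either of the additional hypotheses all primes are harmless, by Propositions \ref{propone} and \ref{propdesc}. Then $P$ is a vertex module, and so $V_0=V(C_R)$.
\end{proof}

\section{The $V$-monoid of a weighted Leavitt path algebra}

The following lemma lets us pass from separated graphs to weighted graphs.

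\begin{lemma}\label{lemretract}
Let $L$ and $C$ be unital $R$-algebras, $c\in C$ an idempotent and $\iota:L\to cCc$ a unital $R$-algebra homomorphism. Let $N$ be an $R$-central $C$-$L$-bimodule that is finitely generated and projective over $L$, and suppose that $cN\cong L$ as $L$-$L$-bimodules. If $V(C)\to V(K\otimes_RC)$ is an isomorphism, then so is $V(L)\to V(K\otimes_RL)$. The same holds for $K_0$.
\end{lemma}

\begin{proof}
The functors $-\otimes_LcC$ and $-\otimes_CN$ induce homomorphisms $V(L)\to V(C)\to V(L)$. Their composite is the identity, since $cC\otimes_CN\cong cN\cong L$. The same is true after extending scalars to $K$, and both functors commute with this extension. So the map for $L$ is a retract of the map for $C$, and a retract of an isomorphism is an isomorphism.
\end{proof}

\begin{theorem}\label{thmmain}
Let $R$ be a principal ideal domain and $(E,w)$ a row-finite weighted graph. The assignments $v\mapsto[vL_R(E,w)]$ and $q_l^v\mapsto[\epsilon_l(v)]$ define a homomorphism
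\[\theta_R:M(E,w)\to V(L_R(E,w)),\]
which has the following properties.
\begin{enumerate}[(i)]
\item It is injective and induces an isomorphism $M(E,w)^+\cong K_0(L_R(E,w))$.
\item It is an isomorphism if $R$ is Euclidean or, more generally, satisfies Condition (D).
\item It is an isomorphism if all weights are $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L:=L_R(E,w)$. Part I constructs $\theta_R$ by a module-theoretic version of the matrix computation in \cite{preusser}. Part II produces the data required in Lemma \ref{lemretract}, and Part III draws the conclusions.

\medskip
\noindent{\bf Part I.} Fix a vertex $v$ that emits edges, and abbreviate $k=k_v$ and $w_l=w_l(v)$. For $1\le l\le k$ put
\[U_l:=\bigoplus_{e\in s^{-1}(v),\ w(e)=w_l}r(e)L,\qquad W_l:=\bigoplus_{w_{l-1}<i\le w_l}vL.\]
Let $U=\bigoplus_lU_l$ and $W=\bigoplus_lW_l$, and denote partial sums by $U_{\le l}$, $U_{>l}$, $W_{\le l}$, $W_{>l}$. Relations (iii) and (iv) of Definition \ref{defL} say that the matrix $A=(e_i)_{i,e}$ is an isomorphism $U\to W$ with inverse $(e_i^*)_{e,i}$. We identify $U$ with $W$ by means of $A$. Since $e_i=e_i^*=0$ for $i>w(e)$, we have
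\[U_{\le l}\subseteq W_{\le l}\qquad\text{and}\qquad W_{>l}\subseteq U_{>l}.\]
Put $Q_l:=W_{\le l}\cap U_{>l}$ for $0\le l\le k$, and $Z_l:=W_{\le l}\cap U_{>l-1}$ for $1\le l\le k$. Then $Q_0=Q_k=0$, and the modular law gives
\begin{equation}\label{eqZ}
W_{\le l}=U_{\le l}\oplus Q_l,\qquad Z_l=U_l\oplus Q_l=Q_{l-1}\oplus W_l.
\end{equation}
So $Q_l$ and $Z_l$ are finitely generated and projective. The projection of $W$ onto $U_{>l}$ along $U_{\le l}$ maps $W_{\le l}$ onto $Q_l$, and its restriction to $W_{\le l}$ has matrix $\epsilon_l(v)$. Hence $[\epsilon_l(v)]=[Q_l]$. The two decompositions of $Z_l$ show that the relations \eqref{eqM} are preserved, and so $\theta_R$ is well defined.

\medskip
\noindent{\bf Part II.} Suppose that $E$ is finite. Let $X$ consist of the vertices of $E$ and of symbols $q_l^v$ $(1\le l\le k_v-1)$ and $z_l^v$ $(1\le l\le k_v)$. For each pair $(v,l)$ we take two rules with source $z_l^v$, namely
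\[\lambda^{v,l}=(z_l^v;\,q_{l-1}^v,v,\dots,v),\qquad\mu^{v,l}=(z_l^v;\,(r(e))_e,\,q_l^v).\]
In the first rule there is one copy of $v$ for each $i$ with $w_{l-1}(v)<i\le w_l(v)$. In the second, $e$ runs over the edges in $s^{-1}(v)$ of weight $w_l(v)$. The symbols $q_0^v$ and $q_{k_v}^v$ are omitted. Let $C$ be the $R$-algebra of this system, and let $c:=\sum_{v\in E^0}v\in C$.

Fix $v$ again. Define $C$-modules $U'_l$ and $W'_l$ like $U_l$ and $W_l$, with $C$ in place of $L$. Put $Q'_l:=q_l^vC$ for $0<l<k$, and $Q_0'=Q'_k=0$. The two rules give isomorphisms
\[\tau_l:U'_l\oplus Q'_l\longrightarrow z_l^vC\longrightarrow Q'_{l-1}\oplus W'_l.\]
Extend $\tau_l$ by the identity to an isomorphism
\[U'_{\le l}\oplus Q'_l\oplus W'_{>l}\longrightarrow U'_{\le l-1}\oplus Q'_{l-1}\oplus W'_{>l-1},\]
and let $B:=\tau_1\cdots\tau_k:U'\to W'$. The maps $\tau_k,\dots,\tau_{l+1}$ fix $U'_{\le l}$ and together send $U'_{>l}$ onto $Q'_l\oplus W'_{>l}$. The maps $\tau_l,\dots,\tau_1$ fix $W'_{>l}$ and together send $U'_{\le l}\oplus Q'_l$ onto $W'_{\le l}$. Hence $B(U'_{\le l})\subseteq W'_{\le l}$ and $B^{-1}(W'_{>l})\subseteq U'_{>l}$. In other words, the entries $B_{i,e}$ and $(B^{-1})_{e,i}$ vanish for $i>w(e)$. So there is a unital homomorphism $\iota:L\to cCc$ with
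\[\iota(v)=v,\qquad\iota(e_i)=B_{i,e},\qquad\iota(e_i^*)=(B^{-1})_{e,i}.\]

Next let $N:=\bigoplus_{x\in X}N_x$, where $N_v:=vL$, $N_{q_l^v}:=Q_l$ and $N_{z_l^v}:=Z_l$, with $Q_l$ and $Z_l$ formed at $v$. Let $x\in X$ act as the projection onto $N_x$. Let the generators belonging to $\lambda^{v,l}$ act as the inclusions and projections of the decomposition $Z_l=Q_{l-1}\oplus W_l$, and those belonging to $\mu^{v,l}$ as the inclusions and projections of $Z_l=U_l\oplus Q_l$. Then $N$ is a $C$-$L$-bimodule, finitely generated and projective over $L$.

By \eqref{eqZ}, each sum $U_{\le l}\oplus Q_l\oplus W_{>l}$ is an internal decomposition of $W$, and $\tau_l\otimes_CN$ is the identity of $W$ written in two of these decompositions. Therefore $B\otimes_CN$ is the identification $A:U\to W$. This means that $\iota(e_i)$ and $\iota(e_i^*)$ act on $cN=\bigoplus_vvL=L$ as left multiplication by $e_i$ and $e_i^*$. Thus $cN\cong L$ as bimodules.

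Suppose now that all weights are $1$. Then the rules of the first kind are $(z_1^v;v)$. Interchanging the two generators belonging to such a rule turns it into $(v;z_1^v)$ and does not change $C$. After this change, each element of $X$ is the source of at most one rule.

\medskip
\noindent{\bf Part III.} Let $j:V(L)\to V(L_K(E,w))$ be extension of scalars. For finite $E$, Part II, Lemma \ref{lemretract} and Theorem \ref{thmsep} show that $j^+$ is an isomorphism. Together with Lemma \ref{lemeuclid} they show that $j$ is an isomorphism in the cases (ii) and (iii). An arbitrary $(E,w)$ is the directed union of its finite subgraphs in which every vertex emits either none or all of its edges in $E$. Its wLpa is the direct limit of the wLpas of these subgraphs, so the two statements about $j$ hold in general. Finally, $j\theta_R=\theta_K$ is an isomorphism by Theorem \ref{thmfield}. This proves (i), (ii) and (iii).
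\end{proof}

Let $\Gamma$ be the free abelian group with one basis element $\gamma_i$ for each $i\in\N$ that does not exceed the weight of some edge. The standard $\Gamma$-grading of a wLpa is given by $\deg v=0$ and $\deg e_i=\gamma_i=-\deg e_i^*$. We write $V^{\gr}$ for the monoid of graded isomorphism classes of finitely generated graded projective modules. Over a field, a presentation of it is given in \cite[Section 10]{overview}.

\begin{corollary}
In the cases (ii) and (iii) of Theorem \ref{thmmain}, extension of scalars is an isomorphism $V^{\gr}(L_R(E,w))\to V^{\gr}(L_K(E,w))$.
\end{corollary}

\begin{proof}
Keeping $\Gamma$ fixed, we may again assume that $E$ is finite. Grade the algebra $C$ of Part II as follows. The unstarred generator of $\lambda^{v,l}$ that belongs to the $i$-th copy of $v$ has degree $-\gamma_i$, all other unstarred generators have degree $0$, and starred generators have the opposite degrees. Then $\iota$ is graded. Shift the gradings of the summands of $W$ so that $A$ has degree $0$. Then $N$ is a graded bimodule, and the proof of Lemma \ref{lemretract} applies to $V^{\gr}$. So it is enough to prove the assertion for $C$.

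Form the covering system with underlying set $X\times\Gamma$. For each rule $\lambda=(s;r_1,\dots,r_n)$ and each $\gamma\in\Gamma$ it has the rule
\[\bigl((s,\gamma);(r_1,\gamma+\deg\lambda_1),\dots,(r_n,\gamma+\deg\lambda_n)\bigr).\]
Let $\widehat C$ be its algebra. Comparing the bases of irreducible paths gives isomorphisms $(x,\gamma)\widehat C(y,\gamma')\cong(xCy)_{\gamma'-\gamma}$ that respect multiplication. Hence $V^{\gr}(C)\cong V(\widehat C)$, compatibly with extension of scalars. Now apply Theorem \ref{thmsep} to $\widehat C$.
\end{proof}

A \emph{hypergraph} $H$ in the sense of \cite{hyper} has vertices and hyperedges $h$, each with two nonempty finite families $s(h)$ and $r(h)$ of vertices. The algebra $L=L_R(H)$ is generated by the vertices, as orthogonal idempotents, and by the entries of a universal isomorphism $\bigoplus_jr(h)_jL\to\bigoplus_is(h)_iL$ and of its inverse, for each $h$. These algebras include the Lpas of all finitely separated graphs.

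\begin{corollary}
If $R$ satisfies Condition (D), then $V(L_R(H))\cong V(L_K(H))$ for every hypergraph $H$.
\end{corollary}

\begin{proof}
We may assume that $H$ is finite. For each $h$, adjoin to the vertices a symbol $z_h$ and the rules $(z_h;s(h))$ and $(z_h;r(h))$. Let $\iota$ send the universal isomorphism of $h$ to the isomorphism given by these two rules. Put $N_v:=vL$ and $N_{z_h}:=\bigoplus_is(h)_iL\cong\bigoplus_jr(h)_jL$. As in Part II, Lemma \ref{lemretract} and Theorem \ref{thmsep} apply.
\end{proof}

We now show that Theorem \ref{thmmain}(iii) does not extend to all weighted graphs. Principal ideal domains with nontrivial $SK_1$ exist, by results of Ischebeck \cite{ischebeck} and Grayson \cite{grayson}.

\begin{theorem}\label{thmsk}
Let $(E,w)$ be the weighted graph in which a vertex $v$ emits edges $e,e'$ of weight $1$ to sinks $u,u'$ and edges $f,f'$ of weight $2$ to sinks $x,x'$, the four sinks being distinct. Put $L:=L_R(E,w)$ and $F:=xL\oplus x'L$. Then there are pairwise nonisomorphic modules $P_\xi$, indexed by $\xi\in SK_1(R)$, such that
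\[P_\xi\oplus F\cong F\oplus F.\]
For $\xi\ne1$ the class $[P_\xi]$ is not in the image of $\theta_R$. If $SK_1(R)$ is nontrivial, then the monoids $V(L)$ and $M(E,w)$ are not isomorphic.
\end{theorem}

\begin{proof}
Put $S:=R[t]$. We use three classical facts. Finitely generated projective $S$-modules are free \cite{seshadri}. The map $K_1(R)\to K_1(S)$ is an isomorphism \cite{bhs}, so $h(0)$ and $h(1)$ have the same class in $SK_1(R)$ for every $h\in\GL_n(S)$. Every element of $SK_1(R)$ is the class $[\sigma]$ of some $\sigma\in\SL_2(R)$ \cite[Chapter V]{bass68}.

\medskip
\noindent{\bf Part I.} We construct an invariant. Let
\[T:=\begin{pmatrix}1-t^2&2t-t^3\\-t&1-t^2\end{pmatrix}\in\SL_2(S),\qquad\text{so that}\quad T(0)=1,\quad T(1)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Define an $L$-$S$-bimodule $J=J_v\oplus J_u\oplus J_{u'}\oplus J_x\oplus J_{x'}$, where $J_v=S^2$ and the other four summands are $S$. The row $(e_1\ e_1')$ acts as $T:J_u\oplus J_{u'}\to J_v$, and the row $(f_2\ f_2')$ acts as the identity $J_x\oplus J_{x'}\to J_v$. The corresponding columns of starred generators act as the inverses of these maps. The elements $f_1,f_1'$ and their stars act as $0$. The relations of Definition \ref{defL} hold, because the matrix $A$ at $v$ acts as $\diag(T,1)$ and its starred transpose acts as the inverse.

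For $i=0,1$ the left $L$-module $J/(t-i)J$ is a direct sum $J_i^+\oplus J_i^-$ of two submodules. Here $J_i^+$ consists of the reductions of $J_x$, of the first coordinate of $J_v$, and of $J_u$ if $i=0$, respectively $J_{u'}$ if $i=1$. The remaining three coordinates form $J_i^-$.

For a finitely generated projective $L$-module $Y$, the $S$-module $\Phi(Y):=Y\otimes_LJ$ is free of finite rank, and
\[\Phi(Y)/(t-i)\Phi(Y)=(Y\otimes_LJ_i^+)\oplus(Y\otimes_LJ_i^-).\]
Call $Y$ \emph{balanced} if the four free $R$-modules $Y\otimes_LJ_i^\pm$ have rank $1$. In that case choose a generator of each of them, and a basis of $\Phi(Y)$. Let $G_i\in\GL_2(R)$ be the matrix whose columns are the coordinates of the generators of $Y\otimes_LJ_i^+$ and $Y\otimes_LJ_i^-$. Put
\[\kappa(Y):=[G_1][G_0]^{-1}\in SK_1(R).\]
Other generators change $G_i$ by a diagonal matrix. Another basis replaces $G_i$ by $h(i)G_i$ with $h\in\GL_2(S)$. Hence $\kappa(Y)$ depends only on the isomorphism class of $Y$.

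Writing $q=q_1^v$ and eliminating $v=q+u+u'$, we get
\begin{equation}\label{eqstar}
M(E,w)=\langle q,u,u',x,x'\mid2q+u+u'=x+x'\rangle.
\end{equation}
So a module $Y$ whose class lies in the image of $\theta_R$ is a direct sum of copies of $Q_1$ and of modules $yL$ with $y$ a sink. We have $\Phi(Q_1)=0$, since $\epsilon_1(v)=f_1f_1^*+f_1'f_1'^*$ acts as $0$ on $J$. For a sink $y$, the generator of $\Phi(yL)=J_y=S$ reduces into one of the summands $J_i^\pm$, for both $i=0$ and $i=1$. If such a $Y$ is balanced, we can therefore take $G_0$ and $G_1$ to be permutation matrices, and $\kappa(Y)=1$.

\medskip
\noindent{\bf Part II.} We realise all values of $\kappa$. Let $\xi=[\sigma]$, where $\sigma\in\SL_2(R)$ has first row $(a,b)$. The endomorphisms
\[p:=\begin{pmatrix}f_2^*\\f_2'^*\end{pmatrix}e_1e_1^*\begin{pmatrix}f_2&f_2'\end{pmatrix},\qquad p':=\begin{pmatrix}x&0\\0&0\end{pmatrix}\]
of $F$ are idempotent, because $f_2f_2^*+f_2'f_2'^*=v$ and $e_1^*e_1=u$. Put $\alpha:=ap+(1-p)$ and $\beta:=bp'+(1-p')$. The image of $\alpha$ contains $aF$, and the image of $\beta$ contains $bF$. So $(\alpha\ \beta):F\oplus F\to F$ is surjective. Its kernel $P_\xi$ satisfies $P_\xi\oplus F\cong F\oplus F$.

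On $\Phi(F)=J_x\oplus J_{x'}=S^2$, the idempotent $p'$ acts as $\diag(1,0)$ and $p$ acts as $T\diag(1,0)T^{-1}$. The latter is $\diag(1,0)$ at $t=0$ and $\diag(0,1)$ at $t=1$. Thus $\Phi(P_\xi)$ is the kernel of a split surjection $\Omega:S^4\to S^2$, and $\Omega(i)$ is the direct sum of two unimodular rows $\rho_i^\pm$, one for each of the summands $J_i^\pm$. These rows are
\[\rho_0^+=(a,b),\quad\rho_0^-=(1,1),\qquad\rho_1^+=(1,b),\quad\rho_1^-=(a,1).\]
The kernel of $\rho_i^\pm$ is $P_\xi\otimes_LJ_i^\pm$, so $P_\xi$ is balanced. Choose $\sigma_i^\pm\in\SL_2(R)$ with first row $\rho_i^\pm$. We take $\sigma_0^+=\sigma$, and we take the other three to be elementary matrices or products of such, which is possible because their first rows contain a $1$. The columns of $(\sigma_i^\pm)^{-1}$ are a right inverse of $\rho_i^\pm$ and a generator of its kernel.

Let $H\in\GL_4(S)$ be a matrix whose first two columns are the chosen basis of $\Phi(P_\xi)$ and whose last two columns form a right inverse of $\Omega$. The first two columns of $H(i)\diag(G_i,1)$ generate the kernels of $\rho_i^+$ and $\rho_i^-$, and the last two form a right inverse of $\Omega(i)$. We can therefore transform this matrix into $\diag(\sigma_i^+,\sigma_i^-)^{-1}$ by adding multiples of the first two columns to the last two, scaling columns by units, and permuting rows and columns. These operations do not change the class in $SK_1(R)$. Hence
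\[[H(0)][G_0]=\xi^{-1},\qquad[H(1)][G_1]=1.\]
As $[H(0)]=[H(1)]$, we obtain $\kappa(P_\xi)=\xi$. So the $P_\xi$ are pairwise nonisomorphic, and by Part I the class $[P_\xi]$ lies outside the image of $\theta_R$ if $\xi\ne1$.

If $SK_1(R)$ is nontrivial, it follows that $V(L)$ is not cancellative. On the other hand, the monoid \eqref{eqstar} is cancellative. Indeed, suppose that two elements $m,m'$ of the free abelian monoid on its generators agree in $M(E,w)^+$. After interchanging them if necessary, $m-m'=n(2q+u+u'-x-x')$ with $n\ge0$. The two sides of the relation have no generator in common, so $m$ contains $n(2q+u+u')$. Applying the relation $n$ times turns $m$ into $m'$.
\end{proof}

\section{Examples}

\begin{example}
The Leavitt algebra $L_R(n,n+k)$ is the wLpa of a single vertex with $n+k$ loops of weight $n$. If $R$ is Euclidean, for instance $\Z$, $\Z[i]$ or $\kk[t]$, then Theorem \ref{thmmain} gives
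\[V(L_R(n,n+k))\cong\langle v\mid nv=(n+k)v\rangle.\]
So all finitely generated projective modules are free. For $n=1$ this holds over every principal ideal domain. In particular, every nonzero finitely generated projective $L_R(1,2)$-module is isomorphic to $L_R(1,2)$.
\end{example}

\begin{example}
Let $E$ be a finite graph. By Theorem \ref{thmmain}(iii), all finitely generated projective $L_R(E)$-modules are free if and only if the same is true for $L_K(E)$. The graphs with this property over a field were determined in \cite{hazrat-ranga}, and the answer is thus the same over every principal ideal domain.
\end{example}

\begin{example}
Let $D$ be a Dedekind domain. For the graph with one vertex and no edges we have $L_D(E)=D$, and $V(D)$ is free on one generator only if $D$ is principal. So $V(L_D(E))$ is the graph monoid for all row-finite graphs $E$ if and only if $D$ is a principal ideal domain. For weighted graphs we have proved the implications
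\begin{align*}
D\text{ is Euclidean}&\ \Longrightarrow\ V(L_D(E,w))\cong M(E,w)\text{ for all }(E,w)\\
&\ \Longrightarrow\ D\text{ is principal and }SK_1(D)\text{ is trivial}.
\end{align*}
We do not know whether the second implication can be reversed. A case that our results leave open is $D=\Z[(1+\sqrt{-19})/2]$. It is a principal ideal domain with trivial $SK_1$. It fails Condition (D), because its only units are $\pm1$ and all its residue fields have more than three elements.
\end{example}

\end{document}
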